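# A short proof of the simplex removal lemma and the multidimensional Szemerédi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short, finitary and self-contained proof of the simplex removal lemma for $k$-uniform hypergraphs, and hence of the multidimensional Szemerédi theorem. The proof is an induction on $k$, whose hypothesis is that a typical cell of a suitable partition is large and has almost uniform projections. It needs no octahedral norms, auxiliary configurations or limit objects. The bound is explicit, and lies at the same level of the Ackermann hierarchy as that of Gowers.*

## §1. Introduction.

A set of integers of positive upper density contains arithmetic progressions of every length. This theorem of Szemerédi [Sz] was extended to higher dimensions by Furstenberg and Katznelson [FuK], who used ergodic theory to prove the following statement. We write $[N]$ for $\{1,\dots,N\}$.

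**Theorem 1.1.** *Let $\delta>0$ and let $V$ be a finite subset of $\mathbb Z^t$. If $N$ is large enough, then every set $S\subset[N]^t$ of size at least $\delta N^t$ contains a set $w+dV$, where $w\in\mathbb Z^t$ and $d$ is a positive integer.*

The combinatorial approach to this result grew out of the triangle removal lemma of Ruzsa and Szemerédi [RuS]. Let $H$ be a $(k+1)$-partite $k$-uniform hypergraph with vertex sets $X_1,\dots,X_{k+1}$, so that each edge misses one of the $X_i$ and has one vertex in each of the others. A *simplex* is a point of $X_1\times\dots\times X_{k+1}$, any $k$ of whose coordinates form an edge.

**Theorem 1.2.** *For every positive integer $k$ and every $a>0$ there is $c>0$ such that the following holds. If $H$ has at most $c\prod_j|X_j|$ simplices, then all of them can be destroyed by deleting, for each $i$, at most $a\prod_{j\ne i}|X_j|$ of the edges that miss $X_i$.*

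The case $k=3$ is due to Frankl and Rödl [FR], and it was Solymosi [So] who saw that Theorem 1.2 implies Theorem 1.1. The general case is the main result of Gowers [G, Theorem 10.1], and was proved independently by Nagle, Rödl, Schacht and Skokan [NRS, RSk]. These proofs combine a regularity lemma, which cuts a hypergraph into random-like pieces, with a counting lemma for the pieces.

Shorter finitary proofs were found by Tao [T1] and Ishigami [I]. As in [G], the counting in these proofs applies the Cauchy–Schwarz inequality in a way that duplicates vertices. To count simplices one must therefore count larger configurations of smaller uniformity, and the induction has to cover all of them. This is the role of the chains in [G], the hypergraph bundles in [T1] and the simplicial complexes in [I]. There are also infinitary proofs, by Tao [T2], Elek and Szegedy [ES] and Towsner [To]. They dispense with most of the parameters, but they first have to construct a limit object, and they do not supply a bound.

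The proof in this paper takes place entirely in the finite set $X_1\times\dots\times X_{k+1}$, and no vertex is ever duplicated. We ask two things of a cell of a partition: that it should not be too small, and that its projection to each set of coordinates should be almost uniform on the corresponding lower-dimensional cell. The first property is what Theorem 1.2 needs. The second controls the one troublesome error term in the count, and it turns out that the same count reproduces it at the next level. Thus the induction closes, and the whole of the counting becomes one telescoping sum.

Much of the framework is borrowed. The closest earlier proof is Tao's [T1]. From it we take the use of a coarse and a fine partition, the resulting decomposition of a set into three terms, and the idea of discarding cells on which the first term is small or the second is large. Lemma 5.1 is the weak regularity lemma of Frieze and Kannan [FrK], in essentially the form used in [T1]. Finding two partitions of almost equal mean-square density goes back to [AFKS], and Rödl and Schacht [RSc] also invoke a statement of smaller uniformity inside such an iteration.

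The projection property has relatives as well. It resembles the extension lemmas that are usually deduced from counting lemmas (see [CFKO]), and it is a finite counterpart of the relative independence used in the infinitary proofs. The observation that an arbitrary function of some of the variables can be carried through a count appears in [G, §2 and Theorem 5.2]. What I believe to be new is the use of the projection property as the definition of regularity and as the inductive hypothesis, in place of any statement about larger configurations. None of the results just mentioned will be assumed.

## §2. The idea in a small case.

This section is motivation only. The proof begins in §3.

Let $G$ be a four-partite graph with parts $G_{ij}\subset X_i\times X_j$. Let $C$ be the set of its copies of $K_4$, and let $C_{123}$ be the set of its triangles in $X_1\times X_2\times X_3$. Suppose that a set $A$ of triples has density $p$ in $C_{123}$. To count the simplices of a 3-uniform hypergraph inside $C$, we would like to replace $A$ by the constant $p$ in certain averages over $C$.

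A standard argument lets us arrange that $A=p+b+f$ on $C_{123}$. Here $f$ has extremely small correlation with products of functions of two variables, and does no harm. The average of $|b|$ over $C_{123}$ is small, but not small compared with the density of $G$. So if a few triangles lay in most of the copies of $K_4$, then $b$ might be large on most of $C$. To exclude this we need to know that

$$\mathbb E(g\mid C)\approx\mathbb E(g\mid C_{123})\quad\text{for every bounded function } g(x_1,x_2,x_3).$$

One could prove this by a second-moment argument, counting pairs of copies of $K_4$ with a common triangle. That is how larger configurations enter. But one can also look directly at

$$\mathbb E\; g\,G_{12}G_{13}G_{23}\,G_{14}G_{24}G_{34}.$$

Every factor other than $G_{14}$, including $g$, is independent of $x_1$ or of $x_4$. If $G_{14}$ is sufficiently regular, we may therefore replace it by its density, and then do the same to $G_{24}$ and $G_{34}$. Dividing the resulting estimate by its special case $g=1$ gives what we wanted.

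So the argument that estimates the size of a cell also determines its projections, provided that we carry $g$ along. Those projections are exactly what is needed to run the argument one level higher.

## §3. Some definitions.

Fix non-empty finite sets $X_1,\dots,X_r$ and let $X=X_1\times\dots\times X_r$. Probabilities, expectations and $L_2$-norms refer to the uniform measure on $X$. We identify sets with their characteristic functions.

### 3.1. *Functions of few variables.*

For $T\subset[r]$, a *$T$-function* is a function $g:X\to[-1,1]$ that depends only on the coordinates in $T$. A *$T$-set* is a subset of $X$ that is a $T$-function. For non-empty $e\subset[r]$, a function is *$e$-split* if it is a product of functions $X\to[-1,1]$, each of which is independent of at least one coordinate in $e$.

### 3.2. *Families and their cells.*

A *$k$-family* is a collection $\mathcal F$ of subsets of $X$, each of which is a $T$-set for some $T$ of size at most $k$. We write $\mathcal F_T$ for the collection of members of $\mathcal F$ that are $T$-sets.

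A family $\mathcal F$ partitions $X$ into at most $2^{|\mathcal F|}$ *cells*, two points being in the same cell if they belong to the same members of $\mathcal F$. We denote the cell containing $x$ by $\mathcal F(x)$, and the function $x\mapsto\mathbb E(g\mid\mathcal F(x))$ by $\mathbb E(g\mid\mathcal F)$. The cells of $\mathcal F_T$ are $T$-sets. Note also that if $|e|=k$, then every cell of a $(k-1)$-family is $e$-split.

### 3.3. *Regular points and thin sets.*

A point $x$ is *$(\epsilon,\gamma)$-regular* for $\mathcal F$ if

**(R1)** $\mathbb P(\mathcal F(x))\ge\gamma$;

**(R2)** $\bigl|\mathbb E(g\mid\mathcal F(x))-\mathbb E(g\mid\mathcal F_T(x))\bigr|\le\epsilon$ for every $T\subset[r]$ and every $T$-function $g$.

A subset of $X$ is *$(k,\epsilon)$-thin* if it can be covered by a $k$-family of sets whose probabilities sum to at most $\epsilon$. Our aim is to enlarge a given $k$-family until the points that are not regular form a thin set.

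### 3.4. *Approximating a $k$-family by a $(k-1)$-family.*

Let $1\le k\le r$. From now on $e$ denotes a subset of $[r]$ of size $k$, and $n=\binom rk$ is the number of such subsets. A $(k-1)$-family $\mathcal G$ *$\theta$-approximates* a $k$-family $\mathcal F$ if

$$\bigl|\mathbb E\bigl[(A-\mathbb E(A\mid\mathcal G_e))\,h\bigr]\bigr|\le\theta$$

for every $e$, every cell $A$ of $\mathcal F_e$ and every $e$-split function $h$.

## §4. A counting lemma that passes regularity up one level.

Let $\mathcal F$ be a $k$-family and let $\mathcal G\subset\mathcal G'$ be $(k-1)$-families. Assume that $\mathcal G$ contains every member of $\mathcal F$ that depends on fewer than $k$ coordinates. For each $e$, define two $e$-functions by

$$p_e(x)=\mathbb P\bigl(\mathcal F_e(x)\mid\mathcal G_e(x)\bigr),\qquad b_e=\max_A\bigl|\mathbb E(A\mid\mathcal G'_e)-\mathbb E(A\mid\mathcal G_e)\bigr|,$$

where the maximum is taken pointwise, over the cells $A$ of $\mathcal F_e$.

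**Lemma 4.1.** *Let $\alpha,\epsilon,\gamma\in(0,1]$, let $\eta=\epsilon\alpha^n/(16n)$, and suppose that $\mathcal G'$ $\eta\gamma$-approximates $\mathcal F$. Let $x$ be a point such that*

(a) *$x$ is $(\eta,\gamma)$-regular for $\mathcal G$;*

(b) *$p_e(x)\ge\alpha$ for every $e$;*

(c) *$\mathbb E(b_e\mid\mathcal G_e(x))\le\eta$ for every $e$.*

*Then $x$ is $(\epsilon,\eta\gamma)$-regular for $\mathcal F\cup\mathcal G$.*

**Proof.** Write $p_e$ for the number $p_e(x)$, and set

$$C_T=\mathcal G_T(x),\qquad A_T=\bigcap_{e\subset T}\mathcal F_e(x),\qquad C=C_{[r]},\qquad A=A_{[r]},$$

an empty intersection being $X$. The cell of $x$ in $(\mathcal F\cup\mathcal G)_T$ is $A_T\cap C_T$. Indeed, a member of $\mathcal F_T$ lies in some $\mathcal F_e$ and is therefore an $(e\cap T)$-set, so if $e\not\subset T$ then it already belongs to $\mathcal G_T$.

We claim first that for every $e$ and every $e$-split function $h$,

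$$\bigl|\mathbb E\bigl((A_e-p_e)h\mid C\bigr)\bigr|\le3\eta.\tag{1}$$

Let $f=A_e-\mathbb E(A_e\mid\mathcal G'_e)$. On $C$ the function $\mathbb E(A_e\mid\mathcal G_e)$ takes the constant value $p_e$, so $|A_e-p_e-f|\le b_e$ there. The left-hand side of (1) is thus at most

$$\frac{|\mathbb E(fhC)|}{\mathbb P(C)}+\mathbb E(b_e\mid C).$$

Since $hC$ is $e$-split and $\mathbb P(C)\ge\gamma$, the first term is at most $\eta$. By (R2) for $\mathcal G$, the second is at most $\mathbb E(b_e\mid C_e)+\eta$, which is at most $2\eta$ by (c). This proves (1).

Now let $T\subset[r]$ and let $g$ be a $T$-function. In the product

$$gA=gA_T\prod_{e\not\subset T}A_e,$$

replace the factors $A_e$ with $e\not\subset T$ by the constants $p_e$, one at a time. When $A_e$ is replaced, each of the other factors is independent of some coordinate in $e$, so by (1) the average over $C$ changes by at most $3\eta$. What remains at the end is a multiple of the $T$-function $gA_T$, to which we apply (R2) for $\mathcal G$. The result is that

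$$\Bigl|\mathbb E(gA\mid C)-\mathbb E(gA_T\mid C_T)\prod_{e\not\subset T}p_e\Bigr|\le(3n+1)\eta\le\frac{\epsilon\alpha^n}4.\tag{2}$$

Both conclusions follow from (2). Taking $T=\emptyset$ and $g=1$, and using (b), we find that $\mathbb P(A\mid C)\ge\alpha^n/2\ge\eta$. Hence $\mathbb P(A\cap C)\ge\eta\gamma$, which is (R1).

For (R2), let $g$ be any $T$-function, let $u=\mathbb E(g\mid A_T\cap C_T)$, and apply (2) to the $T$-function $(g-u)/2$. The second term on the left vanishes, so

$$\bigl|\mathbb E(g\mid A\cap C)-u\bigr|=\frac{\bigl|\mathbb E((g-u)A\mid C)\bigr|}{\mathbb P(A\mid C)}\le\frac{\epsilon\alpha^n/2}{\alpha^n/2}=\epsilon.\qquad\square$$

## §5. Mean-square density and weak regularity.

Fix a $k$-family $\mathcal F$. Its *mean-square density* with respect to a $(k-1)$-family $\mathcal G$ is

$$\sigma(\mathcal G)=\sum_e\sum_A\bigl\|\mathbb E(A\mid\mathcal G_e)\bigr\|_2^2,$$

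where $A$ runs over the cells of $\mathcal F_e$. For each $e$ the functions $\mathbb E(A\mid\mathcal G_e)$ are non-negative and sum to 1, so $0\le\sigma(\mathcal G)\le n$. Conditional expectations are orthogonal projections, so if $\mathcal G\subset\mathcal G'$, then by Pythagoras's theorem

$$\sigma(\mathcal G')-\sigma(\mathcal G)=\sum_e\sum_A\bigl\|\mathbb E(A\mid\mathcal G'_e)-\mathbb E(A\mid\mathcal G_e)\bigr\|_2^2.\tag{3}$$

**Lemma 5.1.** *Let $\theta>0$. Every $(k-1)$-family $\mathcal G$ can be enlarged, by adding at most $kn\theta^{-2}$ sets, to a $(k-1)$-family that $\theta$-approximates $\mathcal F$.*

**Proof.** If $\mathcal G$ does not $\theta$-approximate $\mathcal F$, then there are a set $e$, a cell $A$ of $\mathcal F_e$ and an $e$-split function $h$ such that $|\mathbb E(fh)|>\theta$, where $f=A-\mathbb E(A\mid\mathcal G_e)$. Group the factors of $h$ so that $h=\prod_{i\in e}h_i$, with $h_i$ independent of coordinate $i$.

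Since $f$ is an $e$-function, we can fix the coordinates outside $e$ in a way that preserves the inequality. So we may regard $h_i$ as a function on $\prod_{j\in e\setminus\{i\}}X_j$. The quantity $\mathbb E(fh)$ is affine in each individual value of each $h_i$, so these values can be moved to $\pm1$, one by one, without decreasing its modulus.

Form $\mathcal G'$ by adding to $\mathcal G$ the $k$ sets $\{x:h_i(x)=1\}$. Then $h$ is constant on the cells of $\mathcal G'_e$, and so

$$\theta<\bigl|\mathbb E\bigl[(\mathbb E(A\mid\mathcal G'_e)-\mathbb E(A\mid\mathcal G_e))\,h\bigr]\bigr|\le\bigl\|\mathbb E(A\mid\mathcal G'_e)-\mathbb E(A\mid\mathcal G_e)\bigr\|_2.$$

By (3), $\sigma(\mathcal G')>\sigma(\mathcal G)+\theta^2$. This step can therefore be repeated at most $n\theta^{-2}$ times. $\square$

## §6. A regularity lemma for $k$-families.

**Theorem 6.1.** *Let $0\le k\le r$ and let $m$ be a positive integer. There is a positive integer $M=M_k(m)$, depending only on $k$, $r$ and $m$, with the following property. Every $k$-family $\mathcal F$ with at most $m$ members is contained in a $k$-family $\mathcal H$ with at most $M$ members, such that the set of points that are not $(1/m,1/M)$-regular for $\mathcal H$ is $(k,1/m)$-thin.*

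**Proof.** We use induction on $k$, keeping $r$ fixed. A $0$-family is a subset of $\{\emptyset,X\}$ and its only cell is $X$, so for $k=0$ we can take $\mathcal H=\mathcal F$ and $M=2$.

For $k\ge1$, let

$$\alpha=\frac1{2^{m+1}mn},\qquad\eta=\frac{\alpha^n}{16mn},\qquad J=n\eta^{-4}.$$

Define positive integers by

$$s_0=\eta^{-1},\qquad L_j=M_{k-1}(s_j),\qquad s_{j+1}=2kn\eta^{-2}L_j^2,\tag{4}$$

and let $M=\max\{s_0,\dots,s_J\}$. Observe that $s_j\ge\eta^{-1}\ge m+1$ for every $j$.

We construct $(k-1)$-families

$$\mathcal K^0\subset\mathcal G^0\subset\mathcal K^1\subset\mathcal G^1\subset\dots\subset\mathcal K^J$$

with $|\mathcal K^j|\le s_j$. Let $\mathcal K^0$ consist of the members of $\mathcal F$ that depend on fewer than $k$ coordinates. Given $\mathcal K^j$, apply the inductive hypothesis to it, with $s_j$ in place of $m$, and call the resulting family $\mathcal G^j$. Then use Lemma 5.1 to enlarge $\mathcal G^j$ to a family $\mathcal K^{j+1}$ that $(\eta/L_j)$-approximates $\mathcal F$. This family has at most $L_j+kn\eta^{-2}L_j^2\le s_{j+1}$ members.

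Along this sequence $\sigma$ is non-decreasing and lies between $0$ and $n$. So for some $j<J$ we have

$$\sigma(\mathcal K^{j+1})-\sigma(\mathcal G^j)\le n/J=\eta^4.\tag{5}$$

Put $\mathcal G=\mathcal G^j$, $\mathcal G'=\mathcal K^{j+1}$, $L=L_j$ and $\mathcal H=\mathcal F\cup\mathcal G$. Then $|\mathcal H|\le m+L\le L/\eta\le M$. By Lemma 4.1, with $\epsilon=1/m$ and $\gamma=1/L$, every point that satisfies (a), (b) and (c) is $(1/m,1/M)$-regular for $\mathcal H$. It remains to cover the points where one of these conditions fails.

The points where (a) fails form a $(k-1,\eta)$-thin set, by the choice of $\mathcal G^j$ and the inequality $1/s_j\le\eta$.

For (b), consider the $e$-set $\{x:p_e(x)<\alpha\}$. Inside any cell of $\mathcal G_e$, it is a union of at most $2^m$ pieces, each cut out by a cell of $\mathcal F_e$ and each of relative density less than $\alpha$. So its probability is at most $2^m\alpha$.

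For (c), it follows from (3) and (5) that $\mathbb Eb_e\le\|b_e\|_2\le\eta^2$. By Markov's inequality, the $e$-set $\{x:\mathbb E(b_e\mid\mathcal G_e(x))>\eta\}$ has probability at most $\eta$.

The probabilities of all these covering sets sum to at most

$$\eta+n(2^m\alpha+\eta)=\frac1{2m}+(n+1)\eta\le\frac1m.\qquad\square$$

The bound can be read off from (4). Let $W_1(m)=2^m$, and let $W_k(m)$ be the result of applying $W_{k-1}$ to the number 1 a total of $m$ times, so that $W_2$ is the tower function. With implied constants depending only on $r$, we have

$$M_k(m)\le W_k\bigl(2^{O(m)}\bigr)\qquad(1\le k\le r).$$

Indeed, $s_0$, $J$ and $M_1(m)$ are all $2^{O(m)}$. For $k\ge2$ we have $s_{j+1}\le2kn\,(s_jM_{k-1}(s_j))^2$, which by induction is at most the result of applying $W_{k-1}$ to $s_j$ a bounded number of times. Hence $M_k(m)\le W_k(s_0+O(J))$.

## §7. Removing simplices.

**Proof of Theorem 1.2.** We may assume that the sets $X_i$ are non-empty. Let $r=k+1$, let $m=\max\{k+1,\lceil1/a\rceil\}$, let $M=M_k(m)$ and let $c=1/(2M)$. Let $F_i$ be the set of $x\in X$ such that $\{x_j:j\ne i\}$ is an edge of $H$. Then $\{F_1,\dots,F_{k+1}\}$ is a $k$-family, and its intersection is the set of simplices. Enlarge it to a family $\mathcal H$ using Theorem 6.1.

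If $x$ is a simplex, then so is every point of $\mathcal H(x)$, and therefore $\mathbb P(\mathcal H(x))\le c<1/M$. Thus no simplex is $(1/m,1/M)$-regular, and the set of simplices is $(k,a)$-thin.

Each set in the corresponding cover is independent of some coordinate. Grouping the sets accordingly, we cover the simplices by $B_1,\dots,B_{k+1}$, where $B_i$ is independent of coordinate $i$ and $\mathbb P(B_i)\le a$. For each $i$, delete from $H$ all edges of the form $\{x_j:j\ne i\}$ with $x\in B_i$. There are at most $a\prod_{j\ne i}|X_j|$ of these, and no simplex survives. $\square$

The remaining deduction is a standard variant of Solymosi's argument. As in [G], symmetry takes care of the sign of $d$.

**Proof of Theorem 1.1.** By enlarging $V$, we may assume that $V=-V$ and that $V=\{v_1,\dots,v_{k+1}\}$ with $k\ge1$. It is then enough to find $w+dV\subset S$ with $d\ne0$. Set

$$R=1+k\sum_j\|v_j\|_\infty,\qquad\beta=\delta(3R)^{-t},\qquad a=\frac{\beta}{2k(k+1)}.$$

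Let $c$ be given by Theorem 1.2, and suppose that $N\ge1/c$.

Take $X_1,\dots,X_k$ to be disjoint copies of $[N]$, and take $X_{k+1}=\{-kN,\dots,-1\}$. For $x\in X$ write $d(x)=\sum_jx_j$ and $v(x)=\sum_jx_jv_j$. The set $D=\{x\in X:d(x)=0\}$ has $N^k$ points, and each of them is determined by any $k$ of its coordinates.

For every $x\in X$, the set $S+v(x)$ lies in the box $[-RN,RN]^t$, which has at most $(3RN)^t$ integer points. Averaging over this box, we find $z\in\mathbb Z^t$ such that $z-v(x)\in S$ for at least $\beta N^k$ points $x\in D$. The point

$$\phi_i(x)=z-v(x)+d(x)v_i=z+\sum_jx_j(v_i-v_j)$$

does not depend on $x_i$. So we can define a hypergraph $H$ by making $\{x_j:j\ne i\}$ an edge whenever $\phi_i(x)\in S$. Then $x$ is a simplex if and only if $z-v(x)+d(x)V\subset S$. In particular, $D$ contains at least $\beta N^k$ simplices, no two of which share an edge.

Suppose that every simplex lies in $D$. Then there are at most $N^k\le c|X|$ simplices, so by Theorem 1.2 they can all be destroyed by deleting at most $(k+1)akN^k=\beta N^k/2$ edges. This is impossible, so some simplex has $d(x)\ne0$, as required. $\square$

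## Concluding Remarks.

The proof gives $c^{-1}\le W_k(2^{O_k(1/a)})$ in Theorem 1.2 when $a\le1$. This is of tower type for $k=2$ and rises by one level of the Ackermann hierarchy with each further increase in $k$, as does the bound in [G]. No quantitative improvement is claimed, and for $k=2$ a much better bound is due to Fox [Fo].

The counting lemma in [G] applies to every fixed configuration, whereas Lemma 4.1 concerns only configurations with one vertex in each of the sets $X_i$. The more general statement has its own uses, but the argument above shows that the removal lemma can be proved without it.
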